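\documentclass[aps,pra]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Existence thresholds and uniqueness of wave trains in birefringent optical fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the periodic and quasiperiodic wave trains with real amplitudes in a birefringent fiber described by two linearly coupled nonlinear Schr\"odinger equations. The classification covers the Manakov case and, when the supermodes are in quadrature, arbitrary cross-phase modulation. Apart from elementary Jacobi waves there are six types of trains, each with two wave numbers. We prove that the trains with given type, birefringence and wave numbers form a single branch. In the four types where both components change sign, a train exists exactly when the propagation constant lies beyond a threshold given by elliptic integrals, and it is then unique up to phases and signs. In the two types with a nodeless component, we give explicit conditions for uniqueness and show that uniqueness can fail. We also obtain in-phase trains of the nonintegrable equations near the Manakov case.
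\end{abstract}

\maketitle

\section{Introduction}

Light in a birefringent fiber or a dual-core coupler obeys two nonlinear Schr\"odinger (NLS) equations with linear coupling and with cross-phase modulation of relative strength $\sigma$. Their traveling waves with real amplitudes solve a mechanical problem with two degrees of freedom. This problem is the integrable Garnier system in the Manakov case $\sigma=1$ \cite{Manakov}. The same is true for arbitrary $\sigma$ when the two supermodes are in quadrature \cite{CJ,TS,CNM}.

Many special solutions are known. Triki and Kruglov \cite{TK} presented six soliton pairs and six periodic waves for $\sigma=1$. Each of their periodic waves is either a pair of Jacobi functions or a pair of Lam\'e polynomials with one free modulus. Elliptic solutions were also found in Refs.~\cite{FT,KU,CNM}, and the general solution has been written in terms of genus-two functions \cite{Woj,CEEK}. For decaying waves the classification is complete. It was carried out by Frank, Gontier and Lewin for two components \cite{FGL}, and by Guo, Luo and Wei for any number \cite{GLW}.

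For wave trains the corresponding problem has, to our knowledge, remained open. The genus-two formulas start from the values of the first integrals, and the period and the numbers of zeros come out as hyperelliptic integrals. These formulas do not tell whether a train with prescribed period, nodal pattern and propagation constant exists, or how many there are.

In this paper we find all branches of wave trains, with their starting points. When both components change sign we obtain a necessary and sufficient existence condition and prove uniqueness. When one component has no zeros we show that the branch can fold. We use the comb maps of Marchenko and Ostrovskii \cite{MO} and period-preserving deformations of spectral curves \cite{GS,DS}. The closest result of this kind that we know is the injectivity of the frequency map for ellipsoidal billiards, due to Dragovi\'c and Radnovi\'c \cite{DR}. The new step here is to reduce uniqueness to the sign of one sum over the band edges, and to estimate that sum.

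Section II introduces the model and the six types of trains. Section III states and proves the main theorem, and Sec.~IV summarizes the results and their limits. The facts we need about separation of variables are derived in Appendix A.

\section{Coupled NLS system and its wave trains}

\subsection{Theoretical model}

As in Ref.~\cite{TK}, the envelopes satisfy
\begin{equation}
i\frac{\partial\psi_{1,2}}{\partial z}-\frac{\beta_2}{2}\frac{\partial^2\psi_{1,2}}{\partial\tau^2}
+\gamma\left(|\psi_{1,2}|^2+\sigma|\psi_{2,1}|^2\right)\psi_{1,2}+\alpha\psi_{2,1}=0 .
\label{nls}
\end{equation}
We assume that $\alpha$, $\beta_2$, $\gamma$ and $1+\sigma$ are nonzero. We consider the waves
\begin{equation}
\psi_{1,2}=\frac{u(x)\pm\varepsilon v(x)}{\sqrt2}\,e^{i(\kappa z-\delta\tau)},\qquad x=\tau-\beta_2\delta z,
\end{equation}
with real $u$ and $v$. The supermodes are in phase for $\varepsilon=1$ and in quadrature for $\varepsilon=i$. Substitution gives
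\begin{equation}
u''+au^3+bv^2u+cu=0,\qquad v''+av^3+bu^2v+dv=0,
\label{ode}
\end{equation}
\begin{equation}
a=-\frac{\gamma(1+\sigma)}{\beta_2},\qquad c=\frac{2(\kappa-\alpha)}{\beta_2}-\delta^2,\qquad d=\frac{2(\kappa+\alpha)}{\beta_2}-\delta^2 .
\end{equation}
Here $b=\gamma(\sigma-3)/\beta_2$ for in-phase waves and $b=a$ for quadrature waves.

Until Sec.~III\,F we take $b=a$. This covers the case $\sigma=1$ of Ref.~\cite{TK} and the quadrature waves for every $\sigma$. Let $E_1<E_2$ be the numbers $c,d$ in increasing order, and let $u_1,u_2$ be the corresponding amplitudes multiplied by $\sqrt{|a|/2}$. Then
\begin{equation}
-u_j''+2sI\,u_j=E_ju_j\quad(j=1,2),\qquad I=u_1^2+u_2^2,\qquad s=-\operatorname{sgn}a .
\label{garnier}
\end{equation}
The medium is defocusing for $s=1$ and focusing for $s=-1$. The birefringence and the propagation constant enter through
\begin{equation}
\Delta=E_2-E_1=4\left|\frac{\alpha}{\beta_2}\right|,\qquad
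\Lambda=\frac s2(E_1+E_2)=s\left(\frac{2\kappa}{\beta_2}-\delta^2\right).
\end{equation}
Angular brackets denote averages over $x$. The mean power is $W=\langle I\rangle$, and the variance of the intensity is $\mathcal V=\langle I^2\rangle-W^2$.

\subsection{The six types of wave trains}

The separation of variables in this subsection is classical \cite{Woj,CEEK,Dub}. Put $A(\lambda)=(\lambda-E_1)(\lambda-E_2)$ and
\begin{equation}
f(x,\lambda)=A(\lambda)+s(\lambda-E_2)u_1^2+s(\lambda-E_1)u_2^2=(\lambda-\mu_1)(\lambda-\mu_2).
\label{f}
\end{equation}
The amplitudes are recovered from the roots $\mu_1(x)\le\mu_2(x)$ by
\begin{equation}
u_1^2=-\frac{s}{\Delta}(E_1-\mu_1)(E_1-\mu_2),\qquad u_2^2=\frac{s}{\Delta}(E_2-\mu_1)(E_2-\mu_2).
\label{amp}
\end{equation}
The polynomial
\begin{equation}
R(\lambda)=(\lambda-2sI)f^2+\tfrac12ff''-\tfrac14f'^2=\prod_{n=0}^4(\lambda-\lambda_n)
\label{R}
\end{equation}
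does not depend on $x$. Its roots, the band edges, include $E_1$ and $E_2$, and they satisfy
\begin{equation}
\sum_{n=0}^4\lambda_n=2(E_1+E_2).
\label{trace}
\end{equation}

\begin{proposition}
Every almost periodic solution of Eq.~(\ref{garnier}) is of one of two kinds.

(a) It is a Jacobi wave. This means that each component is a constant or a multiple of $\mathrm{sn}$, $\mathrm{cn}$ or $\mathrm{dn}$, with a common argument and modulus.

(b) The edges are real and simple, $\lambda_0<\dots<\lambda_4$, and $\mu_l$ oscillates across the gap $\Gamma_l=[\lambda_{2l-1},\lambda_{2l}]$ for $l=1,2$. Moreover $(E_1,E_2)=(\lambda_{n_1},\lambda_{n_2})$, where the type $(n_1,n_2)$ is
\begin{equation}
(2,4),\ (3,4)\quad\text{for }s=1;\qquad (1,3),\ (1,2),\ (0,2),\ (0,3)\quad\text{for }s=-1 .
\label{types}
\end{equation}

Conversely, five simple real edges and a type that satisfy Eq.~(\ref{trace}) always define solutions of kind (b). Solutions with the same edges and type differ only in the phases of the two oscillations and in the signs of $u_1,u_2$.
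\end{proposition}

The proof is in Appendix A. From now on a \emph{train} is a solution of kind (b), taken up to these phases and signs.

We define the \emph{wave numbers} $k_l$ of a train as $\pi$ times the mean number of oscillations of $\mu_l$ per unit length. They satisfy $0<k_1<k_2$, and the train is periodic exactly when $k_1/k_2$ is rational. By Eq.~(\ref{amp}), $u_j$ has $k_l/\pi$ zeros per unit length if $E_j$ is an end of $\Gamma_l$, and it has no zeros if $E_j=\lambda_0$. So both components change sign in the first four types of (\ref{types}), while $u_1$ is nodeless in the last two.

The periodic waves III and IV of Ref.~\cite{TK} are Jacobi waves. The waves I, II, V and VI are particular trains with $k_2=2k_1$.

\section{Existence and uniqueness of wave trains}

\subsection{Thresholds and main result}

Fix $0<k_1<k_2$. Let $K$ and $\mathcal E$ be the complete elliptic integrals with parameter $0\le m<1$. For $l=1$ or $l=2$ put
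\begin{equation}
\omega=\frac{2k_lK}{\pi},\qquad e_1=(1-m)\omega^2,\qquad e_2=\omega^2,\qquad \xi=\frac{\mathcal E}{K}\,\omega^2 .
\end{equation}
We define a list $L_l$ of edges in which only the gap $\Gamma_l$ is open. The position $y$ of the closed gap is fixed by an elliptic integral:
\begin{align}
L_1&:\ (\lambda_0,\dots,\lambda_4)=(0,e_1,e_2,y,y), &
\int_{e_2}^{y}\frac{(\lambda-\xi)\,d\lambda}{2\sqrt{\lambda(\lambda-e_1)(\lambda-e_2)}}&=k_2-k_1,
\label{L1}\\
L_2&:\ (\lambda_0,\dots,\lambda_4)=(0,y,y,e_1,e_2), &
\int_0^{y}\frac{(\xi-\lambda)\,d\lambda}{2\sqrt{\lambda(e_1-\lambda)(e_2-\lambda)}}&=k_1 .
\label{L2}
\end{align}
Given a type and $\Delta$, choose the list from Table~\ref{tab} and choose $m$ so that $\lambda_{n_2}-\lambda_{n_1}=\Delta$. We show below that this determines $m$. The threshold $\Lambda_*$ is the value on that list of
\begin{equation}
\Lambda=s\left[\frac52(\lambda_{n_1}+\lambda_{n_2})-\sum_{n=0}^4\lambda_n\right].
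\label{Lam}
\end{equation}
This expression is unchanged by a common shift of the edges, and it equals $s(E_1+E_2)/2$ when Eq.~(\ref{trace}) holds. For example, in type $(3,4)$ we have $\Delta=m\omega^2$ and $\Lambda_*=\frac32(2-m)\omega^2-2y$.

\begin{table}[h]
\caption{The list of edges and the Jacobi wave $(u_1,u_2)$ from which each branch starts. For $\Delta=\Delta_0$ one takes $m=0$, and the two lists coincide.}
\label{tab}
\begin{tabular}{ccccc}
\hline
Type & \quad$s$\quad & $\Delta_0$ & $\Delta<\Delta_0$ & $\Delta>\Delta_0$\\
\hline
$(2,4)$ & $+1$ & \quad$k_2^2-k_1^2$\quad & \quad$L_1$: $(\mathrm{sn},0)$\quad & \quad$L_2$: $(0,\mathrm{sn})$\quad\\
$(3,4)$ & $+1$ & $0$ & -- & $L_2$: $(\mathrm{cn},\mathrm{sn})$\\
$(1,3)$ & $-1$ & $k_2^2-k_1^2$ & $L_2$: $(0,\mathrm{cn})$ & $L_1$: $(\mathrm{cn},0)$\\
$(1,2)$ & $-1$ & $0$ & -- & $L_1$: $(\mathrm{cn},\mathrm{sn})$\\
$(0,2)$ & $-1$ & $k_1^2$ & $L_2$: $(\mathrm{dn},0)$ & $L_1$: $(\mathrm{dn},\mathrm{sn})$\\
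$(0,3)$ & $-1$ & $k_2^2$ & $L_2$: $(\mathrm{dn},\mathrm{cn})$ & $L_1$: $(\mathrm{dn},0)$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}
Fix a type, $\Delta>0$ and $0<k_1<k_2$. In type $(2,4)$ there is no train if $\Delta\le(k_2-k_1)^2$. In all other cases the following statements hold.

(i) The trains with these data form one analytic curve. At one end it tends to the Jacobi wave of Table~\ref{tab}, and $\Lambda\to\Lambda_*$. At the other end $\Lambda\to+\infty$. The variance $\mathcal V$ increases strictly along the curve, so it labels the trains uniquely.

(ii) In types $(2,4)$, $(3,4)$, $(1,3)$ and $(1,2)$, both $\Lambda$ and $W$ increase strictly along the curve. There is exactly one train for each $\Lambda>\Lambda_*$, and none for $\Lambda\le\Lambda_*$.

(iii) In types $(0,2)$ and $(0,3)$ there is a train for each $\Lambda>\Lambda_*$. It is unique if
\begin{equation}
\max\left(k_2^2,\frac\Lambda2\right)\ge D_0,\qquad D_0=\Delta+\left(\frac{3\pi\Delta}{2k_1}\right)^2 .
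\label{D0}
\end{equation}
In each of these two types there exist distinct periodic trains with the same $\Delta,k_1,k_2$ and $\Lambda$. In type $(0,2)$, at least two trains coexist whenever $\Delta=k_1^2$, $k_2^2<\frac73k_1^2$ and $\Lambda$ is slightly below $\Lambda_*$.
\end{theorem}

The proof occupies the next four subsections.

\subsection{Deformations with fixed wave numbers}

Given five simple real edges, let $C=(\lambda-\xi_1)(\lambda-\xi_2)$ be the monic quadratic that satisfies
\begin{equation}
\int_{\Gamma_l}\frac{C\,d\lambda}{\sqrt{|R|}}=0\qquad(l=1,2).
\label{C}
\end{equation}
Each $\xi_l$ lies inside $\Gamma_l$. In the upper half-plane define the quasimomentum
\begin{equation}
p(\lambda)=\int_{\lambda_0}^{\lambda}\frac{C\,d\lambda}{2\sqrt R}=\sqrt\lambda+O(\lambda^{-1/2}),
\end{equation}
where $\sqrt R>0$ for $\lambda>\lambda_4$. Then $\sqrt R=(-1)^l\,i\sqrt{|R|}$ on $\Gamma_l$.

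This Schwarz--Christoffel integral maps the half-plane onto the first quadrant with two vertical slits $[k_l,k_l+ih_l]$ removed. The point $\xi_l$ goes to the tip of slit $l$. Appendix A shows that the feet $k_l$ are the wave numbers, and that
\begin{equation}
p=\lambda^{1/2}-sW\lambda^{-1/2}-\tfrac12\langle I^2\rangle\lambda^{-3/2}+O(\lambda^{-5/2})
\label{pexp}
\end{equation}
when Eq.~(\ref{trace}) holds.

We use two standard facts about such maps. First, any $0<k_1<k_2$ and $h_1,h_2>0$ come from exactly one set of edges, up to a common shift \cite{MO}. Second, the edges depend continuously on $h=(h_1,h_2)$ in the closed quadrant, and for $h_l=0$ the gap $\Gamma_l$ is the single point where $p=k_l$. This follows from the uniform version of Carath\'eodory's convergence theorem \cite{Pom}.

On the axes $h_2=0$ and $h_1=0$ the integral is elliptic, and the edges are the lists $L_1$ and $L_2$. The remaining height grows from $0$ to $\infty$ as $m$ goes from $0$ to $1$.

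Equation (\ref{trace}) fixes the common shift. Hence the trains with given type and wave numbers correspond one-to-one to the points $h$ of the open quadrant. The quantities $\Delta$ and $\Lambda$ become functions of $h$.

In what follows a dot denotes a first variation. The next lemma is the form that the deformations of Ref.~\cite{GS} take here.

\begin{lemma}
The variations of the edges that keep $k_1,k_2$ fixed are exactly
\begin{equation}
\dot\lambda_n=\frac{B(\lambda_n)}{C(\lambda_n)},
\label{var}
\end{equation}
where $B$ is a real polynomial of degree at most two. For such a variation
\begin{equation}
\dot p=-\frac{B}{2\sqrt R},\qquad \dot h_l=\frac{(-1)^lB(\xi_l)}{2\sqrt{|R(\xi_l)|}} .
\label{varp}
\end{equation}
\end{lemma}

\emph{Proof.} Suppose $\dot k_1=\dot k_2=0$. Then $\dot p$, taken at fixed $\lambda$, is real where $R>0$ and imaginary where $R<0$. Near an edge, $\dot p=-\dot\lambda_n\,dp/d\lambda+O(1)$. So $B=-2\sqrt R\,\dot p$ is real on the real axis, bounded at the edges, and $O(\lambda^2)$ at infinity. By reflection it is a polynomial of degree at most two, and its values at the edges give Eq.~(\ref{var}).

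The variations with $\dot k_1=\dot k_2=0$ form a space of dimension at least three, and $B$ determines the variation. Hence the dimension is three and every $B$ occurs. Finally, $\dot h_l=\operatorname{Im}\dot p(\xi_l)$ because $dp/d\lambda$ vanishes at $\xi_l$. $\square$

In particular, $\dot h_1=\dot h_2=0$ only when $B$ is a multiple of $C$, which is the common shift. So $(k_1,k_2,h_1,h_2)$ are analytic coordinates on the sets of edges modulo shifts.

\subsection{Branches of wave trains}

The choice $B=C/(\lambda-\xi_l)$ raises $h_l$ alone, and it moves each edge with velocity $1/(\lambda_n-\xi_l)$. The width $D=\lambda_4-\lambda_0$ therefore increases with both heights. For the birefringence we get $\dot\Delta=-\Delta/A(\xi_l)$.

By (\ref{types}), exactly one $\xi_l$ lies between $E_1$ and $E_2$. It is $\xi_1$ for $s=-1$ and $\xi_2$ for $s=1$. We call the corresponding slit inner and the other slit outer. Thus $\Delta$ increases strictly with the inner height and decreases strictly with the outer height.

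The same computation applies on the axes, where $R$ is replaced by a cubic and the closed gap moves with velocity $1/(y-\xi)$. So the monotonicity is strict there too. The only exception is the axis on which $\Delta$ vanishes identically, in types $(3,4)$ and $(1,2)$.

At $h=0$ the edges are $(0,k_1^2,k_1^2,k_2^2,k_2^2)$, so $\Delta=\Delta_0$. When only the inner slit is present, $\Delta\ge e_2-e_1=m\omega^2$, which tends to infinity as $m\to1$. When only the outer slit is present, $\Delta$ tends to a limit $\Delta_{\min}$ as $m\to1$:
\begin{itemize}
\item For $s=-1$ we have $\Delta\le e_1\to0$, so $\Delta_{\min}=0$.
\item In type $(3,4)$ we have $\Delta\equiv0$, so $\Delta_{\min}=0$.
\item In type $(2,4)$ we have $\Delta=y-e_2$. The factor $(\lambda-\xi)/\sqrt{\lambda(\lambda-e_1)}$ in Eq.~(\ref{L1}) lies between $1-\mathcal E/K$ and $1$, and $\mathcal E/K\to0$. So $\Delta_{\min}=(k_2-k_1)^2$.
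\end{itemize}
It follows that $\Delta$ takes each value above $\Delta_{\min}$ at exactly one point of the axes, the point given by Table~\ref{tab}. In the open quadrant its range is $(\Delta_{\min},\infty)$. This proves the first sentence of the theorem.

Now fix a level $\Delta>\Delta_{\min}$. Because the two monotonicities are opposite, the level set is the graph of a strictly increasing function that expresses the inner height through the outer height. By the intermediate value theorem, the domain of this function is an interval. The level set is therefore one analytic curve.

This curve cannot end inside the quadrant, since the gradient of $\Delta$ does not vanish there. So its lower end is the point of Table~\ref{tab}, and $h_1+h_2\to\infty$ at its upper end. At the lower end one $\mu_l$ is frozen at $y$ and the other equals $\omega^2\mathrm{dn}^2$, up to the common shift. Equation (\ref{amp}) then gives the Jacobi wave shown in the table.

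Next we show that $\Lambda\to\infty$ at the upper end. Extend $\operatorname{Im}p$ evenly to the lower half-plane. It vanishes on the bands, where $R\ge0$, and it is positive and harmonic elsewhere. The maximum principle gives
\begin{equation}
|\operatorname{Im}\sqrt{\lambda-\lambda_0}|\le\operatorname{Im}p\le|\operatorname{Im}\sqrt{\lambda-\lambda_4}| .
\end{equation}
The right inequality implies $h_l\le\sqrt D$, so $D\to\infty$. The left one implies $dp/d\lambda\ge1/(2\sqrt{\lambda-\lambda_0})$ on the first band, so $\lambda_1-\lambda_0\le k_1^2$.

For $s=1$ all edges are at most $E_2$, and for $s=-1$ we have $E_1\le\lambda_0+k_1^2$. In both cases Eq.~(\ref{Lam}) yields
\begin{equation}
\Lambda\ge D-5k_1^2-\tfrac52\Delta\to\infty .
\end{equation}

It remains to compute slopes along the curve. Put
\begin{equation}
r(\lambda)=\frac{A(\lambda)}{C(\lambda)}=\frac{(\lambda-E_1)(\lambda-E_2)}{(\lambda-\xi_1)(\lambda-\xi_2)},\qquad S=\sum_{n=0}^4r(\lambda_n),
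\end{equation}
and take $B=-s(A-SC)$ in Lemma 1. Then $\dot E_1=\dot E_2=sS$ and $\sum_n\dot\lambda_n=4sS$. So both $\Delta$ and Eq.~(\ref{trace}) are preserved. Equation (\ref{varp}) gives $\dot h_1>0$ and $\dot h_2>0$, so this variation points toward the upper end.

By Eq.~(\ref{trace}) we have $A/\sqrt R=\lambda^{-1/2}[1+O(\lambda^{-2})]$. Hence
\begin{equation}
\dot p=\frac{sA}{2\sqrt R}-sS\frac{dp}{d\lambda}=\frac s2(1-S)\lambda^{-1/2}-\frac12SW\lambda^{-3/2}+O(\lambda^{-5/2}).
\end{equation}
Comparison with Eq.~(\ref{pexp}) gives $\dot W=(S-1)/2$, and shows that $\langle I^2\rangle$ changes at the rate $SW$. Thus
\begin{equation}
\dot\Lambda=S,\qquad \dot W=\frac{S-1}{2},\qquad \dot{\mathcal V}=W>0 .
\label{slopes}
\end{equation}
This completes the proof of part (i).

\subsection{Trains with two sign-changing components}

By Eq.~(\ref{slopes}), part (ii) follows if $S>1$. The difficulty is that $r$ has a pole in each gap, so the two ends of a gap can contribute with opposite signs. The next lemma controls their sum.

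Let $[\lambda_-,\lambda_+]$ be one of the gaps, and let $\xi_l$ be the zero of $C$ in it. On this gap write
\begin{equation}
r=\frac{G(\lambda)}{\lambda-\xi_l},\qquad
\frac{|C|}{\sqrt{|R|}}=\frac{|\lambda-\xi_l|\,w(\lambda)}{\sqrt{(\lambda-\lambda_-)(\lambda_+-\lambda)}},\qquad
\theta=\frac{\lambda_+-\xi_l}{\xi_l-\lambda_-} .
\end{equation}
With $G_\pm=G(\lambda_\pm)$, a direct calculation gives
\begin{equation}
r(\lambda_-)+r(\lambda_+)=\frac{G_+-G_-+G_+/\theta-G_-\theta}{\lambda_+-\lambda_-} .
\label{pair}
\end{equation}

\begin{lemma}
(a) Suppose $w=\eta\chi$, where $\eta>0$ is nondecreasing and $\chi>0$ is nonincreasing. Then $\theta\le\chi(\lambda_-)/\chi(\lambda_+)$.

(b) Suppose $G>0$, $G_\lambda>1$, and $w^2G$ is nondecreasing. Then $r(\lambda_-)+r(\lambda_+)>1$.

(c) Suppose the gap shrinks to a point while the other edges converge to limits different from that point. Then $r(\lambda_-)+r(\lambda_+)$ tends to the value of $2G_\lambda+Gw_\lambda/w$ at that point.
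\end{lemma}

\emph{Proof.} Let $d\nu=d\lambda/\sqrt{(\lambda-\lambda_-)(\lambda_+-\lambda)}$. Equation (\ref{C}) says that
\begin{equation}
\theta=\frac{\int(\lambda_+-\lambda)\,w\,d\nu}{\int(\lambda-\lambda_-)\,w\,d\nu} .
\label{theta}
\end{equation}
The measure $d\nu$ is symmetric about the midpoint of the gap. Since $\eta$ is nondecreasing, $\int(\lambda_+-\lambda)\eta\,d\nu\le\int(\lambda-\lambda_-)\eta\,d\nu$. Bounding $\chi$ by its values at the two ends proves (a).

For (b), apply (a) with $\chi=G^{-1/2}$. This gives $\theta^2\le G_+/G_-$, that is, $G_+/\theta\ge G_-\theta$. So the right side of Eq.~(\ref{pair}) is at least $(G_+-G_-)/(\lambda_+-\lambda_-)$, which exceeds $1$.

For (c), expansion of Eq.~(\ref{theta}) gives $\theta=1-(\lambda_+-\lambda_-)w_\lambda/(2w)+O[(\lambda_+-\lambda_-)^2]$. Insert this in Eq.~(\ref{pair}). $\square$

We now treat the types in turn. Recall that $r(E_1)=r(E_2)=0$.

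\begin{description}
\item[TYPE (2,4)]
Here $\xi_1<E_1$ and $\xi_2<E_2$, so $r(\lambda_0)>1$ and $r(\lambda_1)>1$. Also $E_1<\lambda_3<\xi_2$, so $r(\lambda_3)>0$. Hence $S>1$.

\item[TYPE (1,3)]
Here $E_1<\xi_1$ and $E_2<\xi_2$, so $r(\lambda_4)>1$. Also $\lambda_0<E_1$ and $\xi_1<\lambda_2<E_2$, so $r(\lambda_0)>0$ and $r(\lambda_2)>0$. Hence $S>1$.

\item[TYPE (1,2)]
Again $r(\lambda_0)>0$. On $\Gamma_2$ we have $G=A/(\lambda-\xi_1)>0$. Since $A(\xi_1)<0$,
\begin{equation}
G_\lambda=1-\frac{A(\xi_1)}{(\lambda-\xi_1)^2}>1 .
\label{Gl}
\end{equation}
The function $w^2G=(\lambda-\xi_1)/(\lambda-\lambda_0)$ is increasing. Lemma 2(b) gives $r(\lambda_3)+r(\lambda_4)>1$, so $S>1$.

\item[TYPE (3,4)]
Here $r(\lambda_0)>1$. On $\Gamma_1$ use the reflected variable $-\lambda$. Then $G=A/(\xi_2-\lambda)>0$, and its slope in $-\lambda$ exceeds $1$ because $A(\xi_2)<0$. The function $w^2G=(\xi_2-\lambda)/(\lambda-\lambda_0)$ increases with $-\lambda$. Lemma 2(b) gives $r(\lambda_1)+r(\lambda_2)>1$, so $S>1$.
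\end{description}
This proves part (ii).

\subsection{Trains with a nodeless component}

In types $(0,2)$ and $(0,3)$, existence for $\Lambda>\Lambda_*$ follows from part (i). Shift the edges so that $\lambda_0=E_1=0$, $E_2=\Delta$ and $\lambda_4=D$. This does not change $S$.

\subsubsection{Uniqueness}

In both types $r(\lambda_3)+r(\lambda_4)>1$. In type $(0,3)$ this holds because $r(\lambda_3)=0$ and $r(\lambda_4)>1$. In type $(0,2)$ it follows from Lemma 2(b), using Eq.~(\ref{Gl}) and $w^2G=(\lambda-\xi_1)/(\lambda-\lambda_1)$.

On $\Gamma_1$ we have
\begin{equation}
G=\frac{\lambda(\Delta-\lambda)}{\xi_2-\lambda}\ge0,\qquad w=\frac{\xi_2-\lambda}{\sqrt{\lambda(\lambda_3-\lambda)(\lambda_4-\lambda)}} .
\label{Gw}
\end{equation}
Put $\rho=\xi_2-\Delta>0$ and $\zeta_n=\Delta-\lambda_n\ge0$ for $n=1,2$. On this gap $G_\lambda\ge-\Delta/\rho$. Lemma 2(a) with $\chi=(\xi_2-\lambda)/\sqrt\lambda$ gives
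\begin{equation}
\frac{G_+}{\theta}-G_-\theta\ge\sqrt{\lambda_1\lambda_2}\left(\frac{\zeta_2}{\rho+\zeta_1}-\frac{\zeta_1}{\rho+\zeta_2}\right)
=-\frac{\sqrt{\lambda_1\lambda_2}\,(\lambda_2-\lambda_1)(\rho+\zeta_1+\zeta_2)}{(\rho+\zeta_1)(\rho+\zeta_2)}
\ge-\frac{\Delta}{\rho}(\lambda_2-\lambda_1).
\end{equation}
By Eq.~(\ref{pair}), $r(\lambda_1)+r(\lambda_2)\ge-2\Delta/\rho$. Therefore
\begin{equation}
S>1-\frac{2\Delta}{\xi_2-\Delta},
\end{equation}
and $S>0$ whenever $\xi_2\ge3\Delta$.

To bound $\xi_2$ from below, note that $\xi_1-\lambda<\sqrt{(\lambda_2-\lambda)(\lambda_3-\lambda)}$ on the first band. Hence
\begin{equation}
k_1=\int_0^{\lambda_1}\frac{C\,d\lambda}{2\sqrt R}<\frac{\xi_2}{2\sqrt{D-\Delta}}\int_0^{\lambda_1}\frac{d\lambda}{\sqrt{\lambda(\lambda_1-\lambda)}}=\frac{\pi\xi_2}{2\sqrt{D-\Delta}} .
\end{equation}
So $S>0$ whenever $D\ge D_0$. Since $D$ increases along the branch, the trains with $D\ge D_0$ form a single arc, and $\Lambda$ increases strictly on it.

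We have $D>k_2^2$, because $D=k_2^2$ at $h=0$. We also have $\Lambda<2D$, by Eq.~(\ref{Lam}) and $\lambda_1,\lambda_2\le\Delta$. Under condition (\ref{D0}), every train with the given $\Lambda$ therefore lies on this arc. So there is at most one such train.

\subsubsection{Coexistence}

Suppose $S<0$ at some point of a branch. Then $\Lambda$ decreases there and later tends to infinity, so it takes some value twice. The condition $S<0$ is open, and $k_1,k_2$ are coordinates. If it holds anywhere, it therefore holds on some branch with rational $k_1/k_2$. It remains to find such points in each type.

\begin{description}
\item[TYPE (0,2)]
For $\Delta=k_1^2$ the branch starts at $h=0$, where the gaps shrink to $k_1^2$ and $k_2^2$. Near the first point $G\to\lambda(\lambda-k_1^2)/(\lambda-k_2^2)$. Near the second, $G\to\lambda$ and $w\to\lambda^{-1/2}$. Lemma 2(c) gives
\begin{equation}
S\to\frac32-\frac{2k_1^2}{k_2^2-k_1^2} .
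\end{equation}
The limit is negative exactly when $k_2^2<\frac73k_1^2$. The branch then starts toward $\Lambda<\Lambda_*$ and turns back later. One periodic example is $k_2/k_1=3/2$.

\item[TYPE (0,3)]
Fix $0<\lambda_3<\lambda_4$ and let $\Gamma_1$ shrink to a point $y\in(0,\lambda_3)$. Then $\xi_2$ tends to the value $\xi$ for the one-gap edges $0,\lambda_3,\lambda_4$, which does not depend on $y$. Apply Lemma 2(c) to Eq.~(\ref{Gw}), and then let $y\to\lambda_3$. We obtain
\begin{equation}
S\to\frac{\lambda_4}{\lambda_4-\xi}-\frac{3\lambda_3}{2(\xi-\lambda_3)} .
\end{equation}
As $\lambda_4\to\lambda_3$, the point $\xi$ is asymptotically the midpoint of $\Gamma_2$. The right side then behaves as $-\lambda_3/(\lambda_4-\lambda_3)$, which is negative.
\end{description}
This completes the proof of Theorem 1.

\subsection{Prescribed zeros and in-phase trains}

The first consequence is a periodic counterpart of the classification of decaying waves in Refs.~\cite{FGL,GLW}.

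\begin{corollary}
Consider solutions of Eq.~(\ref{garnier}) for which $u_1^2$ and $u_2^2$ have period $L$ and $u_j$ has $N_j\ge1$ zeros per period, with $N_1\ne N_2$. Put $k_j=\pi N_j/L$. Such a solution exists if and only if $N_1<N_2$ and
\begin{itemize}
\item for $s=-1$: $\Lambda$ exceeds the threshold of type $(1,3)$;
\item for $s=1$: $\Delta>(k_2-k_1)^2$ and $\Lambda$ exceeds the threshold of type $(2,4)$.
\end{itemize}
The solution is then unique up to two phases and signs.
\end{corollary}

\emph{Proof.} In a Jacobi wave, and in types $(1,2)$ and $(3,4)$, two components that both change sign have equally many zeros. By Proposition 1, only types $(1,3)$ and $(2,4)$ remain. Conversely, Eq.~(\ref{kT}) shows that a train with these wave numbers has $u_1^2,u_2^2$ of period $L$. Now apply Theorem 1(ii). $\square$

The second consequence concerns the in-phase equations (\ref{ode}), for which $b\ne a$ when $\sigma\neq1$.

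\begin{corollary}
Fix $E_1$, $E_2$ and one of the four types in Theorem 1(ii). The map from the two first integrals to $(k_1,k_2)$ is a diffeomorphism onto the set where Theorem 1 gives existence. Consequently, for each train of this type and all $\sigma$ sufficiently close to $1$, the in-phase equations with the same $c,d$ have nearby
\begin{itemize}
\item a quasiperiodic train with the same wave numbers, if $k_1/k_2$ is Diophantine;
\item at least two geometrically distinct periodic waves with the same period, if $k_1/k_2$ is rational.
\end{itemize}
\end{corollary}

\emph{Proof.} Take a variation of the first integrals with $\dot k_1=\dot k_2=0$. It has the form (\ref{var}) with $B(E_1)=B(E_2)=0$, so $B$ is a multiple of $A$. Equation (\ref{trace}) requires $\sum_n\dot\lambda_n=0$. Since $S\neq0$, this forces $B=0$. The map is thus a local diffeomorphism, and it is bijective by Theorem 1(ii).

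The frequencies on the Liouville tori are invertible linear combinations of $k_1$ and $k_2$. So Kolmogorov's nondegeneracy condition holds on every torus of the type. After the scaling of Sec.~II\,A, the in-phase equations are an analytic Hamiltonian perturbation of Eq.~(\ref{garnier}), of size $b/a-1=2(1-\sigma)/(1+\sigma)$. Kolmogorov's theorem \cite{BGGS} states that a nondegenerate Diophantine torus survives a small analytic perturbation with the same frequencies. This is the first assertion.

On a rational torus, nondegeneracy means that the only periodic solutions of the linearized equations are those tangent to the torus. The torus is then a nondegenerate critical manifold of the action. Under a small perturbation, the nearby periodic solutions correspond to the critical points of a translation-invariant function on it \cite{ACE}. The maximum and the minimum of this function give two distinct orbits. $\square$

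\section{Conclusion}

We have classified the wave trains with real amplitudes in a linearly coupled birefringent fiber, for $\sigma=1$ and for quadrature waves at arbitrary $\sigma$. For a given fiber they form three-parameter families, which contain the one-parameter Lam\'e waves of Ref.~\cite{TK}. For each type and each admissible pair of wave numbers there is a single branch, and it starts at an explicit Jacobi wave. When both components change sign, the propagation constant and the mean power are monotone along the branch. This gives a sharp threshold and uniqueness. When one component is nodeless, the branch can fold.

We have not determined the exact number of nodeless trains outside the range (\ref{D0}), although the variance of the intensity always distinguishes them. For in-phase waves with $\sigma\ne1$ we have proved only existence near $\sigma=1$. Chirped waves and stability are not treated here.

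\appendix

\section{Separation of variables}

\subsection{The polynomial $R$}

Each $u_j^2$ solves $\phi'''=4(2sI-E_j)\phi'+4sI'\phi$. It follows from Eq.~(\ref{f}) that
\begin{equation}
f'''=4(2sI-\lambda)f'+4sI'f,
\label{third}
\end{equation}
and hence $R$ is independent of $x$. Substituting Eq.~(\ref{f}) into Eq.~(\ref{R}) gives
\begin{equation}
R=A\,(\lambda A+sH\lambda+J),\qquad H=\sum_j\left(u_j'^2+E_ju_j^2\right)-sI^2,
\label{RH}
\end{equation}
where $J$ is the second integral. This proves Eq.~(\ref{trace}). The integrals $H$ and $J$ are in involution \cite{Woj,CEEK}.

Differentiating Eq.~(\ref{R}) in $\lambda$, we find
\begin{equation}
R_\lambda-\frac{2f_\lambda R}{f}=f^2+\frac12fY',\qquad Y=f_\lambda'-\frac{f_\lambda f'}{f} .
\label{Y}
\end{equation}
The signs of $f(x,E_1)$ and $f(x,E_2)$ show that $\mu_1,\mu_2$ are real, with
\begin{equation}
\mu_1\le E_1\le\mu_2\le E_2\quad(s=1),\qquad E_1\le\mu_1\le E_2\le\mu_2\quad(s=-1).
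\label{inter}
\end{equation}

\subsection{Proof of Proposition 1}

An almost periodic solution is bounded, and so are its derivatives.

\emph{The roots of $R$ are real.} Suppose $R(\lambda)=0$ with $\operatorname{Im}\lambda\ne0$. Then $|f|\ge|\operatorname{Im}\lambda|^2$, and $\phi=\sqrt f$ solves $\phi''=(2sI-\lambda)\phi$. So $(\operatorname{Im}\bar\phi\phi')'=-|f|\operatorname{Im}\lambda$ has a fixed sign and is bounded away from zero. This is impossible, because $|\bar\phi\phi'|=|f'|/2$ is bounded.

\emph{A multiple root gives a Jacobi wave.} Let $\lambda_*$ be a multiple root, and suppose that $f(\cdot,\lambda_*)$ is not identically zero. At any zero of this function, $R=0$ gives $f'=0$. Equation (\ref{third}) then gives $f''\ne0$, and $R_\lambda=0$ gives $f_\lambda=0$. So $f(\cdot,\lambda_*)$ has one sign, and $Y$ is smooth in $x$.

By Eq.~(\ref{Y}), $Y'=-2f$. An almost periodic function of one sign that is not identically zero has a nonzero mean, so $|Y|\to\infty$ as $x\to\infty$. But $Y$ is bounded on the unbounded set where $|f|$ exceeds half its mean. This is a contradiction.

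Hence $f=(\lambda-\lambda_*)(\lambda-\mu)$ and $R=(\lambda-\lambda_*)^2R_3$, where $R_3$ is a cubic and $\mu'^2=-4R_3(\mu)$. An almost periodic solution $\mu$ is either constant or equal to $\omega^2\mathrm{dn}^2[\omega(x-x_0)]$ plus the lowest root of $R_3$. By Eq.~(\ref{amp}), each $u_j^2$ is either zero or a multiple of $\mu-E_j$ with $R_3(E_j)=0$. This is case (a).

\emph{Simple roots give a train.} Suppose $\mu_1=\mu_2$ at some $x$. By (\ref{inter}) the common value is some $E_j$, so $u_j=0$ there. Then $f$ has a double zero and $f'$ has a zero at $\lambda=E_j$, so $R$ has a double root. A constant $\mu_l$ would also be a double root of $R$. Thus $\mu_1<\mu_2$, and neither is constant.

Introduce $t$ by $dx=(\mu_2-\mu_1)\,dt$. Evaluating Eq.~(\ref{R}) at $\lambda=\mu_l$ gives
\begin{equation}
\left(\frac{d\mu_l}{dt}\right)^2=-4R(\mu_l),\qquad\frac{d^2\mu_l}{dt^2}=-2R_\lambda(\mu_l).
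\label{dub}
\end{equation}
A solution of these equations in $(-\infty,\lambda_0]$ is unbounded. So each $\mu_l$ sweeps a whole gap. By (\ref{inter}) the two gaps are different, and $E_1,E_2$ must occupy one of the positions (\ref{types}).

\emph{Converse.} Given the edges and the type, choose any $\mu_l$ inside $\Gamma_l$, and choose $\mu_l'$ according to Eq.~(\ref{dub}). Equation (\ref{amp}) then defines real initial data for Eq.~(\ref{garnier}). The polynomial (\ref{R}) of these data has the same two leading coefficients as the prescribed one, and it agrees with it at $E_1,E_2,\mu_1,\mu_2$. So the two polynomials coincide.

The $\mu_l$ stay in their gaps, so the solution is bounded. It lies on a Liouville torus and is therefore quasiperiodic. Equations (\ref{dub}) and (\ref{amp}) determine it up to two phases and signs. $\square$

\subsection{Wave numbers and averages}

As a function of $t$, $\mu_l$ has period $T_l=\int_{\Gamma_l}d\lambda/\sqrt{|R|}$ and mean $\bar\mu_l=T_l^{-1}\int_{\Gamma_l}\lambda\,d\lambda/\sqrt{|R|}$. It therefore makes $1/[T_l(\bar\mu_2-\bar\mu_1)]$ oscillations per unit of $x$ on average.

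Let $k_l$ denote the constant value of $\operatorname{Re}p$ on $\Gamma_l$. Integrate $p/\sqrt R$ and $\lambda p/\sqrt R$ around a large upper half-disk, and take imaginary parts. On the real axis only the gaps contribute. In the limit the semicircle contributes $0$ and $\pi$, respectively. This gives $k_1T_1=k_2T_2$ and $k_2T_2\bar\mu_2-k_1T_1\bar\mu_1=\pi$, that is,
\begin{equation}
k_lT_l(\bar\mu_2-\bar\mu_1)=\pi .
\label{kT}
\end{equation}
So the feet of the slits are the wave numbers. The train is periodic exactly when $k_1/k_2=T_2/T_1$ is rational.

On a loop around $\Gamma_l$, the function $\sqrt R$ is single-valued and $f$ is bounded away from zero. There Eq.~(\ref{Y}) reads
\begin{equation}
\frac{\partial}{\partial\lambda}\frac{\sqrt R}{f}=\frac{f+Y'/2}{2\sqrt R} .
\end{equation}
Integrating around the loop and averaging over $x$ shows that the monic quadratic $\langle f\rangle$ satisfies Eq.~(\ref{C}). Hence $\langle f\rangle=C$. With Eqs.~(\ref{f}) and (\ref{RH}) we obtain
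\begin{equation}
\frac{dp}{d\lambda}=\frac{1}{2\sqrt\lambda}\left[1+\frac{sW}{\lambda}+\frac{s}{\lambda^2}\left(\sum_jE_j\langle u_j^2\rangle-\frac H2\right)+O(\lambda^{-3})\right].
\end{equation}
Multiplying Eq.~(\ref{garnier}) by $u_j$ and averaging gives $H=2\sum_jE_j\langle u_j^2\rangle-3s\langle I^2\rangle$. The coefficient of $\lambda^{-2}$ in the bracket is therefore $\frac32\langle I^2\rangle$, and integration gives Eq.~(\ref{pexp}). There is no integration constant, because $p$ is real for large positive $\lambda$ and imaginary for large negative $\lambda$.

\end{document}
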